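\documentclass[prd,aps]{revtex4-1}
\usepackage{bm,amsfonts,amsmath,amssymb}

\begin{document}

\title{Polarization operator of planar fermions in a magnetic field as a single
integral, and an instability of filled Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop polarization operator of the 2+1 dimensional quantum electrodynamics
(QED$_{2+1}$) with a nonzero fermion density in a constant uniform magnetic field
is obtained with all sums over Landau levels carried out. For any mass, frequency,
momentum and number of filled levels, each of its three form factors is a single
integral of products of two Kummer functions. The integral converges like a Gaussian
and contains both the virtual and the real particles. Finite temperature adds one
exponentially convergent sum. We use this result to find the lowest photon mode of
the theory with $N_f$ flavors and a neutralizing background. When many levels are
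filled, the uniform state is unstable for $N_fe^2>24\pi E_F/J_0^2(z_1)\approx465E_F$,
where $E_F$ is the Fermi energy and $z_1$ is the first positive zero of the Bessel
function $J_1$. The wave number and the growth rate of the unstable mode are calculated.
\end{abstract}

\maketitle

\section{Introduction}

The response of planar Dirac fermions to electromagnetic fields is needed in the
theory of graphene \cite{cn,goer}, in the composite fermion description of the
quantum Hall effect \cite{son}, and in the study of QED$_{2+1}$ itself \cite{dm1,dm2}.
At the linear level it is given by the polarization operator (PO), which determines
the screening of charges, the Hall current and the spectrum of photons.

A uniform magnetic field $B$ collects the fermion states into Landau levels with
$b/2\pi$ states per unit area, where $b=|eB|$. These levels are not equidistant, and
infinitely many of them are occupied in the Dirac sea. A photon with a nonzero
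momentum connects every occupied level with every empty one, so the PO is naturally
a double infinite series.

The PO at a nonzero fermion density was considered by Khalilov and Mamsurov \cite{km}.
They gave the vacuum part as a double proper-time integral and proposed a
further integral for the real particles. The component $\Pi^{00}$ in graphene was
studied in \cite{shiz,rgf}, and was found for arbitrary gap, temperature, chemical
potential and level width in \cite{pg} as a double sum over the levels. The whole tensor
was calculated in the Landau level representation in \cite{ng,fr}. For massless
fermions, Nguyen and Gromov \cite{ng} also obtained the leading terms of the gradient
expansion and a closed form in the semiclassical limit of a large number $N$ of filled
levels. Static correlators of massless fermions were used in \cite{dm1} to analyze
QED$_{2+1}$ with many flavors. We are not aware of an earlier exact summation of the series
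at general frequency, momentum and filling.

The semiclassical limit leaves a physical question open. If the fermions are strongly
coupled to a dynamical gauge field, the lowest collective mode has minima at the zeros
of the Bessel function $J_1$ \cite{sh,gnrs}. At infinite coupling and infinite $N$ the energy
at these minima is exactly zero \cite{gnrs}. The stability of the filled levels is
therefore decided by terms that this limit does not contain.

In this work we sum both series. The result, Eq.~(\ref{main}), gives the entire
tensor as a single integral for any mass, frequency, momentum and $N$. From it we derive
the dispersion law near the first minimum, Eq.~(\ref{roton}), and show that the squared
frequency becomes negative above a critical coupling.

Throughout, $\hbar=c=1$. In addition, energies and momenta are measured in units of
$\sqrt{2b}$ unless $b$ is written explicitly.

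\section{Polarization operator and Green function in a constant uniform magnetic field}

We consider a two-component fermion with the Hamiltonian
$H=\bm\sigma\cdot(-i\nabla-e{\bf A})+m\sigma_3$, where $eB>0$ and $m$ has either sign.
The other representation of the Dirac matrices corresponds to $m\to-m$. The case
$eB<0$ is obtained by $m\to-m$ together with a change of sign of the Chern--Simons term.

Let the photon three-momentum be $p^\alpha=(\omega,q,0)$, and put $y=q^2$, that is,
$y={\bf p}^2/2b$. In terms of the oscillator operators $a,a^\dagger$ of the cyclotron motion,
\begin{equation}
H_q\equiv e^{-iqx^1}He^{iqx^1}=H+q\sigma_1=
\begin{pmatrix} m& a^\dagger+q\\ a+q&-m\end{pmatrix},
\qquad G_q(E)=(H_q-E)^{-1}.
\label{Hq}
\end{equation}
The displacement $a\to a+q$ is unitary, so $H_q$ and $H$ have the same spectrum.
It consists of $\varepsilon=m$ for $n=0$ and of $\varepsilon=\pm E_n$ for $n\ge1$, where
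$E_n=\sqrt{m^2+n}$. The eigenvectors of $H$ are
\begin{equation}
|\varepsilon\rangle=u\,|n\uparrow\rangle+v\,|n-1\downarrow\rangle,\qquad
2\varepsilon u^2=\varepsilon+m,\quad 2\varepsilon v^2=\varepsilon-m,\quad
2\varepsilon uv=\sqrt n ,
\label{spinor}
\end{equation}
with $u=1$, $v=0$ for $n=0$. The degeneracy of the levels supplies the factor $b/2\pi=1/4\pi$.

We first take zero temperature and a chemical potential $E_N<\mu<E_{N+1}$, $N\ge0$.
For $m<0$ the state $N=0$ is the vacuum. All other gaps are reached by the charge
conjugation $(\mu,m)\to(-\mu,-m)$, which also reverses the Chern--Simons term.

The induced current is $j^\alpha=\Pi^{\alpha\beta}A_\beta$, where
$\Pi^{\alpha\beta}=-e^2\chi^{\alpha\beta}$. For imaginary $\omega$, and before renormalization,
\begin{equation}
\chi^{\alpha\beta}=-\frac1{4\pi}\int\limits_{\mu-i\infty}^{\mu+i\infty}\frac{dE}{2\pi i}\,
F^{\alpha\beta}(E),\qquad
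F^{\alpha\beta}(E)={\rm Tr}\,[\sigma^\alpha G_q(E+\omega)\sigma^\beta G_0(E)],
\label{loop}
\end{equation}
with $\sigma^\alpha=(1,\sigma_1,\sigma_2)$. The Green functions are symmetric matrices and
$\sigma_2$ is antisymmetric, so $\chi^{20}=-\chi^{02}$. Gauge and rotational invariance
then leave three form factors:
\begin{equation}
\Pi^{\alpha\beta}=e^2\left[\chi_E\,(p^2g^{\alpha\beta}-p^\alpha p^\beta)
+(\chi_M-\chi_E)\,{\bf p}^2l^\alpha l^\beta-i\chi_H\,e^{\alpha\beta\gamma}p_\gamma\right].
\label{tensor}
\end{equation}
Here $g^{\alpha\beta}={\rm diag}(1,-1,-1)$, $e^{012}=1$, and $l^\alpha$ is the spatial unit
vector orthogonal to ${\bf p}$. The quantities $1+e^2\chi_E$, $1+e^2\chi_M$ and $e^2\chi_H$
are the permittivity, the inverse permeability and the Hall coefficient. They are read off from
\begin{equation}
\chi^{00}=y\chi_E,\qquad \chi^{02}=iq\chi_H,\qquad \chi^{22}=\omega^2\chi_E-y\chi_M ,
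\label{comp}
\end{equation}
and below $\alpha\beta$ takes only these three values.

Because of the gap, the PO is analytic at $p=0$. In a gauge invariant regularization its
Taylor polynomial of first degree can thus only be a Chern--Simons term. The coefficient of
this term is the derivative of the density with respect to $eB$ \cite{streda}. It equals
$(N+1/2)/2\pi$ when the half-integer part \cite{ns,red} is assigned in the way that is
symmetric under charge conjugation.

The rest of the loop is convergent and does not depend on the regularization. Let ${\cal R}$
denote the removal of the Taylor polynomial of first degree in $(\omega,q)$. The renormalized PO is
\begin{equation}
\chi^{\alpha\beta}=i\,\frac{N+1/2}{2\pi}\,e^{\alpha\beta\gamma}p_\gamma
-\frac1{4\pi}\int\limits_{\mu-i\infty}^{\mu+i\infty}\frac{dE}{2\pi i}\,{\cal R}F^{\alpha\beta}(E).
\label{ren}
\end{equation}
By the resolvent identity, with $V=q\sigma_1-\omega$,
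\begin{equation}
{\cal R}F^{\alpha\beta}={\rm Tr}\,[\sigma^\alpha G_0(E)VG_q(E+\omega)VG_0(E)\sigma^\beta G_0(E)].
\label{RF}
\end{equation}
In any sector that avoids the real axis, $\sum_\varepsilon|\varepsilon-E|^{-4}=O(|E|^{-2})$.
H\"older's inequality for traces then gives ${\cal R}F^{\alpha\beta}=O(|E|^{-2})$ in such a sector.

We now construct $G_q$. In the coordinate representation the Green function is known to be a
confluent hypergeometric function \cite{rz,pg}, but we need it in the oscillator basis. Define
\begin{equation}
\Phi(\nu,\nu')=\frac{{}_1F_1(-\nu;1+\delta;y)}{\Gamma(1+\delta)}
=\frac1{2\pi i}\int\limits_{-\infty}^{(0+)}e^\tau\tau^{-1-\delta}
\left(1-\frac y\tau\right)^{\nu}d\tau,\qquad \delta=\nu'-\nu,
\label{Phi}
\end{equation}
where the Hankel loop lies in $|\tau|>|y|$. This function is entire in $\nu$, $\nu'$ and $y$.
The variables will be
\begin{equation}
E'=E+\omega,\qquad \nu=E^2-m^2,\qquad \nu'=E'^2-m^2,\qquad \delta=\omega(E+E').
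\label{var}
\end{equation}
We write $\Phi_{ij}=\Phi(\nu-i,\nu'-j)$. A tilde denotes the interchange $E\leftrightarrow E'$,
so that $\tilde\Phi_{ij}=\Phi(\nu'-i,\nu-j)$.

Factoring out $1-y/\tau$ in (\ref{Phi}), integrating by parts, and differentiating in $y$ give,
respectively,
\begin{equation}
\Phi_{00}=\Phi_{11}-y\Phi_{10},\qquad
\Phi_{01}=\nu'\Phi_{00}-\nu\Phi_{11},\qquad
y\partial_y\Phi_{00}=\nu(\Phi_{00}-\Phi_{11}).
\label{rec}
\end{equation}
The functions $\Phi_{00}$ and $y^{-\delta}\tilde\Phi_{00}$ solve the same Kummer equation. Their
Wronskian is $-y^{-1-\delta}e^y\sin(\pi\delta)/\pi$ (\cite{dlmf}, Sec.~13.2).
By the last relation in (\ref{rec}), this means that
\begin{equation}
\nu'\Phi_{00}\tilde\Phi_{11}-\nu\Phi_{11}\tilde\Phi_{00}=e^y\,\frac{\sin\pi\delta}{\pi}.
\label{wr}
\end{equation}

In the basis ordered as $0\!\uparrow,0\!\downarrow,1\!\uparrow,1\!\downarrow,\dots$ the matrix
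$H_q$ is tridiagonal. The equation $(H_q-E')\psi=0$ reads
\begin{equation}
(m-E')\psi_{k\uparrow}+\sqrt k\,\psi_{k-1\downarrow}+q\psi_{k\downarrow}=0,\qquad
\sqrt{k+1}\,\psi_{k+1\uparrow}+q\psi_{k\uparrow}-(m+E')\psi_{k\downarrow}=0 .
\label{jac}
\end{equation}
For $q\ne0$ we introduce the sequences
\begin{align}
P_{k\uparrow}&=\frac{(E'+m)\,\Phi(k,\nu')}{q^{k}\sqrt{k!}},&
P_{k\downarrow}&=\frac{\Phi(k,\nu'-1)}{q^{k+1}\sqrt{k!}},\nonumber\\
Q_{k\uparrow}&=\sqrt{k!}\,(-q)^k\,\Phi(\nu',k),&
Q_{k\downarrow}&=(E'-m)\sqrt{k!}\,(-q)^{k+1}\Phi(\nu'-1,k).
\label{PQ}
\end{align}
On substitution, Eqs.~(\ref{jac}) become the first two relations (\ref{rec}). The sequence $P$
satisfies all of these equations. The sequence $Q$ is square summable, since
$\Phi(\nu',k)\sim1/\Gamma(1+k-\nu')$ at large $k$. It satisfies all of them except the first
one at $k=0$, where it leaves
\[
-(E'-m)\,\Phi(\nu'-1,-1)=-(E'-m)\,\frac{e^y}{\Gamma(1-\nu')}.
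\]
This fixes the first column of $G_q$. Since $P_{0\uparrow}=(E'+m)/\Gamma(1+\nu')$, the usual
formula for the inverse of a tridiagonal matrix gives
\begin{equation}
[G_q(E')]_{rs}=[G_q(E')]_{sr}=-\frac{\pi e^{-y}}{\sin\pi\nu'}\,P_rQ_s,\qquad r\le s .
\label{green}
\end{equation}

The residues of $F^{\alpha\beta}$ are determined by the forward scattering amplitudes
\begin{equation}
K^{\alpha\beta}(\varepsilon,\omega)=
\langle\varepsilon|\sigma^\alpha G_q(\varepsilon+\omega)\sigma^\beta|\varepsilon\rangle ,
\label{Kdef}
\end{equation}
each of which contains the sum over all intermediate levels. We set $E=\varepsilon$, $\nu=n$
and use $\sigma_2|\varepsilon\rangle=iu|n\downarrow\rangle-iv|n-1\uparrow\rangle$.
With $\kappa=-\pi e^{-y}/(2E\sin\pi\delta)$, Eqs.~(\ref{spinor}), (\ref{PQ}) and (\ref{green}) yield
\begin{align}
K^{00}&=\kappa\,[(E+m)(E'+m)\Phi_{00}\tilde\Phi_{00}+(E-m)(E'-m)\Phi_{11}\tilde\Phi_{11}
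+2\nu\Phi_{11}\tilde\Phi_{00}],\nonumber\\
K^{02}&=-iq\kappa\,[\nu'(E+m)\Phi_{00}\tilde\Phi_{10}+\nu(E'-m)\Phi_{11}\tilde\Phi_{10}
+\nu(E'+m)\Phi_{10}\tilde\Phi_{00}+\nu'(E-m)\Phi_{10}\tilde\Phi_{11}],\nonumber\\
K^{22}&=\kappa\,[2y\nu\nu'\Phi_{10}\tilde\Phi_{10}-(E+m)(E'-m)\Phi_{01}\tilde\Phi_{10}
-(E-m)(E'+m)\Phi_{10}\tilde\Phi_{01}].
\label{Kraw}
\end{align}
These expressions depend on only two combinations of the Kummer functions,
\begin{equation}
X=(E'+m)\Phi_{00}+(E-m)\Phi_{11},\qquad Z=(E-m)(E'+m)\Phi_{10}.
\label{XZ}
\end{equation}
Indeed, (\ref{rec}) gives $\Phi_{01}=\omega X-yZ$ and $\tilde\Phi_{01}=-\omega\tilde X-y\tilde Z$.
Using also (\ref{wr}), we find that the three brackets in (\ref{Kraw}) equal
\[
X\tilde X-e^y\frac{\sin\pi\delta}{\pi},\qquad X\tilde Z+\tilde XZ,\qquad
4yZ\tilde Z-\omega(X\tilde Z-\tilde XZ).
\]
We therefore define
\begin{equation}
W_E=e^{-y}\,\frac{X\tilde Z-\tilde XZ}{E'-E},\qquad
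W_H=e^{-y}(X\tilde Z+\tilde XZ),\qquad W_M=4e^{-y}Z\tilde Z .
\label{W}
\end{equation}
These are entire functions of $E$, $E'$ and $y$, and they are symmetric in $E$ and $E'$.

One more identity is needed. From (\ref{rec}),
\[
\omega X\tilde X+y(X\tilde Z-\tilde XZ)
=\Phi_{01}\tilde X+(E+m)(E'-m)X(\tilde\Phi_{11}-\tilde\Phi_{00}).
\]
On expanding the right-hand side, the terms with $\Phi_{00}\tilde\Phi_{00}$ and
$\Phi_{11}\tilde\Phi_{11}$ cancel. What remains is $E+E'$ times the left-hand side of (\ref{wr}). Hence
\begin{equation}
yW_E=(E+E')^2\,\frac{\sin\pi\delta}{\pi\delta}-e^{-y}X\tilde X ,
\label{WE2}
\end{equation}
and the amplitudes take the form
\begin{equation}
K^{\alpha\beta}=\frac{\pi\,w^{\alpha\beta}}{2E\sin\pi\delta}
-\frac{\delta^{\alpha}_0\delta^{\beta}_0}{\omega},\qquad
w^{00}=yW_E,\quad w^{02}=iqW_H,\quad w^{22}=\omega^2W_E-yW_M .
\label{K}
\end{equation}
For $m=0$, the level $\varepsilon=0$ is included as the limit $m\to0$.

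\section{Polarization operator at a nonzero fermion density}

The remaining sum, over the occupied levels, can be done because $w^{\alpha\beta}$ is symmetric.
We shall show that
\begin{equation}
\chi_j(\omega,q)=\frac1{8i}\int\limits_{C}\frac{W_j(E,E+\omega)\,dE}
{\sin\pi(E^2-m^2)\,\sin\pi[(E+\omega)^2-m^2]},\qquad j=E,H,M .
\label{main}
\end{equation}
For imaginary $\omega$, the contour $C$ runs upward. It consists of the segment
${\rm Re}\,E=\mu$, $|{\rm Im}\,E|\le|\omega|+1$ and of two rays that leave the ends of this segment
in the directions $\mp\pi/4$. The only zeros of the denominator to the right of $C$ are
$E=E_n$ and $E=E_n-\omega$ with $n>N$. Thus the density enters only through the gap in which
$C$ crosses the real axis.

We first check the convergence. For bounded $\omega$ and $y$ we have $\nu=O(|E|^2)$ and
$\delta=O(|E|)$. Take the loop in (\ref{Phi}) along the circle $|\tau|=|E|$ and the negative axis.
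On it $|(1-y/\tau)^\nu|\le e^{O(|E|)}$, and we obtain
\begin{equation}
|W_j|\le\exp O(|E|\ln|E|).
\label{growth}
\end{equation}
On the rays, each sine grows as $\exp[\pi|E|^2+O(|E|)]$. The integral therefore converges like
a Gaussian.

To prove (\ref{main}), we take $\omega\neq0$ imaginary and compare the poles of the loop with those
of an explicit function, as in the Sommerfeld--Watson method. The poles of the operator under the trace
in (\ref{loop}) have finite rank, so the residues of $F^{\alpha\beta}$ need no regularization.
At $E=\varepsilon$ the residue is $-K^{\alpha\beta}(\varepsilon,\omega)$. At $E'=\varepsilon$, after the
displacement $a\to a-q$, it is
\[
-\langle\varepsilon|\sigma^\beta G_{-q}(\varepsilon-\omega)\sigma^\alpha|\varepsilon\rangle
=-K^{\alpha\beta}(\varepsilon,-\omega).
\]
The last equality holds for $00$ and $22$ because these amplitudes are even in $q$. For $02$ the
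transposition and the change $q\to-q$ each give a minus sign.

Now consider
\begin{equation}
{\cal F}^{\alpha\beta}(E)=-\frac{\pi^2w^{\alpha\beta}}{\sin\pi\nu\,\sin\pi\nu'}
+\delta^{\alpha}_0\delta^{\beta}_0\,\frac{h(E)-h(E')}{\omega},\qquad
h(E)=2\pi E\cot\pi\nu .
\label{model}
\end{equation}
By (\ref{K}), its residue at $E=E_n$ is $-K^{\alpha\beta}(E_n,\omega)$. By the symmetry of
$w^{\alpha\beta}$, its residue at $E'=E_n$ is $-K^{\alpha\beta}(E_n,-\omega)$. So $F$ and ${\cal F}$ have
the same principal parts to the right of $C$.

The same is true of their Taylor coefficients in $(\omega,q)$. Indeed, for small $\omega$ the sum of the
principal parts at $E_n$ and $E_n-\omega$ is a Cauchy integral over a fixed circle about $E_n$, and this
integral is analytic in $(\omega,q)$. Consequently the difference
$\Delta={\cal R}F-{\cal R}{\cal F}$ is holomorphic on $C$ and to the right of it.

Next we show that $\int_C\Delta\,dE=0$. On the rays, ${\cal R}F=O(|E|^{-2})$ and
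${\cal R}{\cal F}$ decreases like a Gaussian. For the second term of (\ref{model}) this follows from
\begin{equation}
{\cal R}\,\frac{h(E)-h(E')}{\omega}=-\frac{\omega^2}2\int\limits_0^1(1-s)^2h'''(E+s\omega)\,ds ,
\label{hterm}
\end{equation}
since $h$ approaches a linear function on each ray.

Close $C$ by the vertical segments ${\rm Re}\,E=(E_L+E_{L+1})/2$, $L\to\infty$. On these segments
$|\sin\pi\nu|$ and $|\sin\pi\nu'|$ are bounded from below. The distance of $E$ and $E'$ from the
spectrum is at least ${\rm const}/|E|$, so (\ref{RF}) is polynomially bounded. Hence $\Delta$ obeys
the estimate (\ref{growth}) there. Since $|\arg E|\le\pi/4+o(1)$ on the segments, Cauchy's theorem gives
\[
\int_C\Delta(E)\,e^{-\eta E^{3/2}}dE=0\qquad\text{for every }\eta>0 .
\]
On $C$ we have $\Delta=O(|E|^{-2})$, so we may let $\eta\to0$.

The vertical line in (\ref{ren}) can be bent into $C$, because ${\cal R}F=O(|E|^{-2})$ between them.
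We may then replace ${\cal R}F$ by ${\cal R}{\cal F}$. The term (\ref{hterm}) is the derivative of a
function that vanishes at both ends of $C$, and it drops out.

Finally, $w^{00}$ and $w^{22}$ are of second order in $(\omega,q)$, so ${\cal R}$ does not change them.
In $w^{02}$ it removes $4iqE\nu$. The integral of the removed term is
\[
\frac{iq}{8i}\int_C\frac{4E\nu\,dE}{\sin^2\pi\nu}
=\frac{iq}{4}\int\limits_{-\infty}^{\infty}\frac{(N+1/2+it)\,dt}{\cosh^2\pi t}
=iq\,\frac{N+1/2}{2\pi},
\]
which is exactly the first term of (\ref{ren}). Comparison with (\ref{comp}) proves (\ref{main}).

For all other frequencies, including $\omega+i0$ on the real axis, Eq.~(\ref{main}) holds by analytic
continuation. The contour is deformed so that the points $E_n$ and $E_n-\omega$ with $n>N$ stay
on its right and the other poles stay on its left. The form factors are even in $\omega$, real for
imaginary $\omega$, and entire in $y$. Their poles at the transition energies arise when the
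contour is pinched.

The extension to finite temperature is immediate, since the one-loop PO is linear in the occupation numbers
$f(\varepsilon)$. The residues found above show that a filled level contributes
$[K^{\alpha\beta}(\varepsilon,\omega)+K^{\alpha\beta}(\varepsilon,-\omega)]/4\pi$. The term
$1/\omega$ in (\ref{K}) cancels in this sum. If $f_0$ denotes the occupation numbers of the state $N=0$,
then for $\omega\ne0$
\begin{equation}
\chi_j=\chi_j\big|_{N=0}+\sum_\varepsilon\frac{f(\varepsilon)-f_0(\varepsilon)}{8\varepsilon}
\sum_\pm\frac{W_j(\varepsilon,\varepsilon\pm\omega)}{\sin\pi(\omega^2\pm2\varepsilon\omega)} .
\label{temp}
\end{equation}
Because $|K^{\alpha\beta}|\le1/|{\rm Im}\,\omega|$, this series converges exponentially for the Fermi
distribution at any $T$ and $\mu$. At the zero Matsubara frequency one adds, as usual \cite{pg},
the transitions within a level. Their weights are the residues of (\ref{K}) at $\omega=0$, so they
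add $\sum_\varepsilon f'(\varepsilon)[w^{\alpha\beta}/4\varepsilon^2-\delta^\alpha_0\delta^\beta_0]/4\pi$
to $\chi^{\alpha\beta}$.

We return to $T=0$ and consider limiting cases. Put $\lambda=N+1/2$. For small $\omega$ the contour
can be taken as the curve $\nu=\lambda+it$, $E=\sqrt{m^2+\lambda+it}$, with $t$ real. In the static case
\begin{equation}
\chi_j(0,q)=\frac1{8\pi}\left\langle\frac{W_j}{E}\right\rangle,\qquad
\langle\,\cdots\rangle=\frac\pi2\int\limits_{-\infty}^\infty\frac{(\cdots)\,dt}{\cosh^2\pi t},
\label{stat}
\end{equation}
where $\langle1\rangle=1$, $\langle t\rangle=0$ and $\langle t^2\rangle=1/12$. Here $X$ and $Z$ are
Laguerre functions of complex degree, $X=(E+m)L_\nu(y)+(E-m)L_{\nu-1}(y)$ and $Z=L^1_{\nu-1}(y)$, and
\[
yW_E=4E^2-e^{-y}X^2,\qquad W_H=2e^{-y}XZ,\qquad W_M=4e^{-y}Z^2 .
\]

In a strong field, $y\ll1$, we expand in $y$. Every term is then a combination of the averages
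\[
\langle E^k\rangle=-\frac k2\,\zeta_{1-k/2},\qquad \zeta_s\equiv\zeta(s,N+1+m^2),
\]
where $\zeta(s,a)$ is the Hurwitz function. This formula follows from the residues at $\nu=n>N$
when $k<0$, and by analytic continuation otherwise. At $y=0$ we have $W_E=8E^2\nu+4mE$ and
$W_M=4\nu^2$, so that
\begin{equation}
\chi_E(0,0)=\frac{m+m^2\zeta_{1/2}-3\zeta_{-1/2}}{2\pi},\qquad
\chi_M(0,0)=\frac{m^4\zeta_{3/2}+2m^2\zeta_{1/2}-3\zeta_{-1/2}}{4\pi}.
\label{low}
\end{equation}
For $N=0$ and $m\to-\infty$, both behave as $1/(12\pi|m|)$, the value for the free vacuum.

For $m=0$ we also expand the Hall form factor. At $\omega=0$ we have $W_H/4E=\nu-3\nu^2y/2+\dots$, and at
$y=0$ we have $W_H=2EE'\sin\pi\delta/[\pi\omega(1-\delta^2)]$. These give
\begin{equation}
2\pi\chi_H=N+\frac12-\frac y4\,(6N^2+6N+1)+\frac{\omega^2}2\,(8N^2+8N+1)+\dots
\label{hall}
\end{equation}
Equation (\ref{hall}) and the massless case of (\ref{low}) agree with Eqs.~(94)--(96) and the
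expression for $\Pi^{22}$ in \cite{ng}, which were obtained there from the double sums.

These results differ from the contribution of real particles proposed in \cite{km}, which depends on
$p_0+\mu$ and falls as $|eB|^{-1}$ in a strong field. The PO (\ref{main}) does not depend on $\mu$
within a gap. For $m=0$, Eq.~(\ref{low}) shows that the filled levels add
$3\sum_{n=1}^N\sqrt n/(2\pi\sqrt{2b})$ to $\chi_E$ and half of this to $\chi_M$. Real particles
thus contribute at the same order $|eB|^{-1/2}$ as virtual ones.

\section{Photon modes in a weak magnetic field}

Let $N_f$ identical flavors fill the levels up to $N$, and let a fixed uniform background
neutralize their charge. The gauge field has the Maxwell action and no bare Chern--Simons term.
We put $g=N_fe^2$. In the limit $N_f\to\infty$ at fixed $g$, the one-loop PO gives the full photon propagator.

In the gauge $A_1=0$, the determinant of the inverse propagator follows from (\ref{comp}). It is
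proportional to $yD$, where
\begin{equation}
D(\omega,q)=\left(\frac1g+\chi_E\right)
\left[y\left(\frac1g+\chi_M\right)-\omega^2\left(\frac1g+\chi_E\right)\right]+\chi_H^2 .
\label{D}
\end{equation}
A zero of $D$ with $\omega^2<0$ is an exponentially growing mode.

We consider $N\gg1$ and introduce the Fermi energy, the cyclotron frequency and the cyclotron radius:
\[
E_F=\sqrt{m^2+2b\lambda},\qquad \omega_c=b/E_F,\qquad R=\sqrt{2\lambda/b}.
\]
The variable $z=|{\bf p}|R=2\sqrt{\lambda y}$ is kept bounded, so that $y=O(1/N)$. All estimates
below are uniform in $m$.

With $\xi=\nu y$, the series for the Kummer function gives
\begin{equation}
e^{-y/2}\Phi_{10}=U(\xi,y,\delta)\equiv e^{-y/2}\sum_{k=0}^\infty
\frac{\prod_{j=1}^k(jy-\xi)}{k!\,\Gamma(2+\delta+k)},\qquad
U(\xi,0,\delta)=\frac{J_{1+\delta}(2\sqrt\xi)}{\xi^{(1+\delta)/2}} .
\label{U}
\end{equation}
The function $U$ is entire in its three arguments. At $\delta=0$ it is even in $y$, by Kummer's
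transformation. Similarly, $\Phi_{00}$ and $\Phi_{11}$ are entire in $(\xi,y,\delta)$ and reduce to
$J_0(2\sqrt\xi)$ at $y=\delta=0$.

On the contour we have $\xi=z^2/4+iyt$ and $E=E_F[1+O(t/N)]$. For $|\omega|/\omega_c=O(1/N)$ we also have
$\delta=(\omega/\omega_c)[1+O((1+|t|)/N)]$. For $y\le1$ the product in (\ref{U}) is at most
$k!\,(1+|\xi|)^k$ in absolute value, and the series for $\Phi_{00}$ and $\Phi_{11}$ are bounded in the same way.
It follows that, for large $N$, the Taylor remainders below grow no faster than $e^{|t|}$. They can
therefore be integrated with the weight $\cosh^{-2}\pi t$.

We begin with $\omega=0$. Since $\partial_\xi[\sqrt\xi J_1(2\sqrt\xi)]=J_0(2\sqrt\xi)$,
\begin{equation}
e^{-y/2}Z=\nu U=x+itJ_0(z)+O(1/N),\qquad x\equiv\frac{2\lambda J_1(z)}z .
\label{Zstat}
\end{equation}
Substituting this in (\ref{stat}), we obtain
\begin{equation}
2\pi E_F\,\chi_M(0,q)=x^2-\frac{J_0^2(z)}{12}+O\!\left(\frac{1+x^2}N\right).
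\label{chiM}
\end{equation}
The first term is the semiclassical result and is in general of order $N^2$. The second term,
which comes from $\langle t^2\rangle$, is negative. It makes the filled levels paramagnetic in
intervals of width $O(1/N)$ around the positive zeros of $J_1(z)$.

Now take $z-z_1=O(1/N)$, where $z_1\approx3.8317$ is the first such zero. Put $c=J_0(z_1)\approx-0.4028$,
and let $\omega/\omega_c=O(1/N)$ be complex. We need the derivative of the Bessel function with respect
to its order (\cite{dlmf}, Secs.~10.5 and 10.15):
\[
\partial_\delta J_{1+\delta}(z)\big|_{\delta=0}=\frac\pi2Y_1(z)+\frac{J_0(z)}z,\qquad
J_1Y_0-J_0Y_1=\frac2{\pi z}.
\]
At $z=z_1$ these relations give $\partial_\delta U=-(1-c^2)/(2\xi c)$. Up to terms $O(1/N)$ we then have
\begin{equation}
e^{-y/2}Z=x+itc-d,\qquad e^{-y/2}\tilde Z=x+itc+d,\qquad
\frac{e^{-y/2}X}{2E_F}=\frac{e^{-y/2}\tilde X}{2E_F}=c,
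\label{near}
\end{equation}
where
\[
d=\frac{1-c^2}{2yc}\,\frac\omega{\omega_c},\qquad x=\frac{2\lambda c\,(z-z_1)}{z_1}.
\]
Both $x$ and $d$ are of order one.

To the same accuracy, the denominator in (\ref{main}) is $\cosh^2\pi t$. Equations (\ref{W}) and
(\ref{WE2}) now yield
\begin{equation}
\frac{2\pi y\chi_E}{E_F}=1-c^2,\qquad 2\pi\chi_H=cx,\qquad
2\pi E_F\chi_M=x^2-d^2-\frac{c^2}{12},
\label{three}
\end{equation}
again up to $O(1/N)$. Let $E_F/g$ be bounded. Then $1/g$ is negligible beside $\chi_E$, and
\[
2\pi E_F\,\frac{\omega^2\chi_E}{y}=\frac{c^2d^2}{1-c^2}+O(1/N).
\]
The determinant (\ref{D}) becomes
\begin{equation}
4\pi^2D=x^2-d^2+\frac{c^2(1-c^2)}{12}\left(\frac{g_c}g-1\right)+O(1/N),\qquad
g_c=\frac{24\pi E_F}{J_0^2(z_1)}\approx465\,E_F .
\label{Dfin}
\end{equation}

The remainder in (\ref{Dfin}) is analytic in $d^2$, real for real $d^2$, and uniform in any fixed disk.
By Rouch\'e's theorem, for large $N$ the function $D$ has exactly one zero in a sufficiently large
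fixed disk of the $d^2$ plane. This zero is real, and it gives the dispersion law
\begin{equation}
\frac{\omega^2}{\omega_c^2}=\frac{z_1^2c^4}{(1-c^2)^2}\,(z-z_1)^2
+\frac{z_1^4c^4}{48(1-c^2)(N+1/2)^2}\left(\frac{g_c}g-1\right)+O(N^{-3}).
\label{roton}
\end{equation}
The first term describes the cusp at zero energy found in \cite{gnrs}. For $g<g_c$ the second
term rounds the cusp into a minimum with a positive gap.

For any fixed ratio $g/g_c>1$ and all sufficiently large $N$, on the other hand, Eq.~(\ref{roton}) gives
$\omega^2<0$ at $|{\bf p}|=z_1/R$. The uniform state is then unstable against a spatial modulation of the
magnetic field. For $g\gg g_c$ the growth rate is $|\omega|\approx0.376\,\omega_c/(N+1/2)$.

It remains to show that no other bounded value of $z$ becomes unstable at a smaller coupling.
By (\ref{chiM}), $\chi_M(0,q)$ can be negative only within $O(1/N)$ of a positive zero of $J_1$.
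The values of $|J_0|$ at these zeros decrease, so for a fixed ratio $g/g_c<1$ and large $N$ we have
$1/g+\chi_M(0,q)>0$.

At $\omega=i\Omega$, a transition of energy $\Omega_0>0$ from a filled to an empty level enters
$\chi^{00}$ and $\chi^{22}$ as $\Omega_0/(\Omega_0^2+\Omega^2)$ with a nonnegative weight. Renormalization
subtracts only a constant from $\chi^{22}$. Hence $\chi_E(i\Omega,q)\ge0$ and
$\chi^{22}(i\Omega,q)\le\chi^{22}(0,q)=-y\chi_M(0,q)$. The square bracket in (\ref{D}) equals
$(y+\Omega^2)/g-\chi^{22}(i\Omega,q)$ and is therefore positive. Since $\chi_H$ is real, $D>0$ for all
$\Omega$. Thus $g_c$ is the exact threshold, as $N\to\infty$, in every bounded range of $|{\bf p}|R$.

\section{Discussion}

Equations (\ref{tensor}), (\ref{W}) and (\ref{main}) give the complete one-loop PO of QED$_{2+1}$ in a
constant uniform magnetic field with any number of filled Landau levels. They involve no sum over
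levels, no cutoff and no expansion in the momentum or in the field. Equation (\ref{temp}) extends
them to finite temperature. For graphene one should rescale the momenta and currents by the
Fermi velocity $v_F$ and add the contributions of the two spins and of the two signs of $m$.
A finite level width, which was included for $\Pi^{00}$ in \cite{pg}, is not covered by our derivation.

The integral also gives direct access to the terms beyond the semiclassical limit, and the first of them
changes the conclusion about stability. The instability sets in at $N_fe^2\approx465E_F$. It is
therefore present throughout the conformal regime $E_F\ll N_fe^2$ of the massless theory with many flavors,
provided that $N$ is large. We have established it only for sufficiently large $N$, and the threshold is
shown to be sharp only for bounded $|{\bf p}|R$. The linear analysis does not determine the modulated state
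that replaces the uniform one.

It should be noted that the mechanism is the magnetic interaction of currents. In a graphene sample this
interaction is suppressed by $v_F^2$, so the instability is not expected there. In the quantum Hall
problem of \cite{gnrs}, the repulsion of electrons provides an additional magnetic stiffness. If this stiffness
is included in $1/g$, the second term of (\ref{roton}) shows how large it must be for the minimum to stay
above zero.

The effect also differs from the instability found in \cite{dm2}, which concerns a partially filled level at
weak coupling. In that model the charge is neutralized by a bare Chern--Simons term. Such a term adds a constant
of order $N$ to $\chi_H$ and makes $D$ positive in the region described by (\ref{Dfin}).

\end{document}
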